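\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{{\upharpoonright}}

\title[Unfolding the least weakly compact cardinal]{The least weakly compact
cardinal can be unfoldable up to the least subtle cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

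\begin{document}

\begin{abstract}
Starting from one measurable cardinal, we force the least weakly compact
cardinal to be weakly measurable and $\eta$-unfoldable for every $\eta$ below
the least subtle cardinal. Both the hypothesis and the bound are optimal. The
same forcing preserves near $\theta$-supercompactness. We also show that any
class of measurable cardinals can be made simultaneously the class of weakly
compact, of unfoldable and of weakly measurable cardinals. These results remove
the strong unfoldability hypothesis from theorems of Cody, Gitik, Hamkins and
Schanker.
\end{abstract}

\maketitle

\section{Introduction}

We shall show that a single measurable cardinal suffices to make the least
weakly compact cardinal both unfoldable and weakly measurable, and we shall
determine exactly how far the least weakly compact cardinal can unfold.

\begin{maintheorem}\label{main}
Suppose that $\kappa$ is measurable and $\nu\geq\kappa^{++}$ is a cardinal.
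There is a set forcing extension, preserving all cardinals from $\kappa$ upward,
in which the following hold.
\begin{enumerate}
\item $\kappa$ is the least weakly compact cardinal and is weakly measurable.
\item $\kappa$ is $\eta$-unfoldable if and only if no cardinal $\leq\eta$ is
subtle. In particular, $\kappa$ is unfoldable if $V$ has no subtle cardinal
above $\nu$.
\item Let $\kappa\leq\theta=\theta^{<\kappa}<\nu$. If $\kappa$ was nearly
$\theta$-supercompact, then it remains so. If $\kappa$ was
$\theta$-supercompact and $\theta^+<\nu$, then it is $\theta^+$-nearly
$\theta$-supercompact.
\end{enumerate}
In every case, a further class forcing makes $\kappa$ fully unfoldable while
preserving (1) and (3).
\end{maintheorem}

Cody, Gitik, Hamkins and Schanker \cite{CGHS} proved that the least weakly
compact cardinal can have all these properties at once. Their theorems 6 and 8
(we use the numbering of the arXiv version) assume that $\kappa$ is strongly
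unfoldable, in addition to being measurable or $\theta$-supercompact, and the
proofs begin by removing all inaccessible cardinals above it. A strongly
unfoldable measurable cardinal is a limit of measurable cardinals, and those
authors suggested that the consistency strength could be lowered. The main
theorem lowers it as far as possible, since by Schanker \cite{Sch11} a weakly
measurable cardinal yields an inner model with a measurable cardinal. Clause (2)
is optimal as well. Villaveces \cite{Vil98} showed that the least weakly compact
cardinal is not unfoldable if there is a Ramsey cardinal, and we shall see that
it can never unfold past a subtle cardinal.

The clauses of the main theorem are established in theorems \ref{barrier},
\ref{local} and \ref{nearly} and corollary \ref{full}. Section \ref{every}
contains the global version: for an arbitrary class $W$ of measurable cardinals,
the weakly compact, the unfoldable and the weakly measurable cardinals can all be
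made to coincide with $W$. In \cite[theorem 11]{CGHS} this was proved when the
members of $W$ are also strongly unfoldable and $W$ has no inaccessible limit
point.

Our forcing is essentially that of \cite[theorem 8]{CGHS}, and from that paper we
take the idea of extracting Kunen's Souslin tree from an unused Cohen set. What
is new is the source of the unfoldability embeddings, which will be lifts of
iterated ultrapowers. Generic filters have been built along indiscernibles and
iterations before, for instance by S.~Friedman \cite{SFri00} and by Apter, Gitman
and Hamkins \cite{AGH}. Here one cannot just lift the first ultrapower and
iterate the result, because the target model must have a Souslin tree at each
critical point of the iteration. We shall instead carry a whole tree of Cohen
generics along the iteration and give up one node on each level. A suitable
choice of nodes exists precisely up to the least subtle cardinal.

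\section{The least weakly compact cardinal cannot unfold past a subtle cardinal}

An inaccessible cardinal $\kappa$ is \emph{$\eta$-unfoldable} if every transitive
set $X$ of size $\kappa$ with $\kappa\in X$ has an elementary embedding
$j:X\to Y$ into a transitive set, with critical point $\kappa$ and
$j(\kappa)>\eta$. It is \emph{unfoldable} if this holds for all $\eta$. A regular
uncountable cardinal $\lambda$ is \emph{subtle} if for every club $C\of\lambda$
and all sets $A_\gamma\of\gamma$, for $\gamma\in C$, there are $\gamma<\gamma'$
in $C$ with $A_\gamma=A_{\gamma'}\cap\gamma$. A subtle cardinal is inaccessible,
and the weakly compact cardinals are stationary below it \cite{Bau75}.
Throughout, $\sigma$ denotes the least subtle cardinal, with $\sigma=\infty$ if
there is none.

An \emph{incoherent list of length $\eta$} is a sequence
$\langle a_i\mid 0<i<\eta\rangle$ of functions $a_i:i\to\omega$ such that
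$a_i\neq a_k\restrict i$ whenever $i<k$. The next lemma is a variant of
H.~Friedman's club-free characterization of the least subtle cardinal
\cite{HFri01}.

\begin{lemma}\label{lists}
There is an incoherent list of length $\eta$ if and only if $\eta<\sigma$.
\end{lemma}

\begin{proof}
Given an incoherent list of length $\sigma$, the sets
$A_i=\{\omega\cdot\xi+a_i(\xi)\mid\xi<i\}$, for $i$ in the club of nonzero
ordinals with $\omega\cdot i=i$, would contradict subtlety.

For the converse we use induction on $\eta<\sigma$. To lengthen a list by one,
double all its values and append the constant function $1$. Suppose that $\eta$
is a limit. There are a club $C\of\eta\setminus\{0\}$ and functions
$b_\gamma:\gamma\to\omega$, for $\gamma\in C$, none of which extends another.
Indeed, if $\eta=\omega$, let $b_n$ have constant value $n$. If $\eta$ is
singular, take $C$ of order type $\cf\eta$ with $\min C>\cf\eta$, and let
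$b_\gamma$ be the characteristic function of
$\{\operatorname{otp}(C\cap\gamma)\}$. Otherwise use the failure of subtlety.

For each $\gamma\in C$ fix an incoherent list
$\langle c^\gamma_i\mid 0<i<\gamma\rangle$, and code triples of natural numbers
by natural numbers. If $0<i<\gamma=\min C$, put
$a_i(\xi)=\langle0,0,c^\gamma_i(\xi)\rangle$. If $\gamma\leq i<\gamma'$, where
$\gamma,\gamma'$ are consecutive in $C$, put
$a_i(\xi)=\langle1,b_\gamma(\xi),c^{\gamma'}_i(\xi)\rangle$, reading
$b_\gamma(\xi)$ as $0$ for $\xi\geq\gamma$. If $a_i=a_k\restrict i$ with $i<k$,
then the first two coordinates show that $i$ and $k$ lie in the same interval
determined by $C$, and the third gives a contradiction.
\end{proof}

\begin{theorem}\label{barrier}
If $\lambda$ is subtle, then the least weakly compact cardinal is not
$\lambda$-unfoldable.
\end{theorem}

\begin{proof}
The least weakly compact cardinal $\kappa$ is below $\sigma$, so there is an
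incoherent list $\vec a$ of length $\kappa$. Take a transitive
$X\prec H_{\kappa^+}$ of size $\kappa$ containing $\vec a$. For any elementary
$j:X\to Y$ with $Y$ transitive, $j(\vec a)$ is an incoherent list of length
$j(\kappa)$. Hence $j(\kappa)<\sigma\leq\lambda$.
\end{proof}

\section{How to destroy weak compactness and lift embeddings}

We refer to \cite{Cum10} for standard facts about iterated forcing and lifted
embeddings. Conditions in $\Add(\kappa,\tau)$ are partial functions from
$\tau\times\kappa$ to $2$ of size less than $\kappa$. We identify a generic
filter with its union $g$, and write $g\restrict\rho$ for its first $\rho$
columns. A poset is \emph{strategically ${\leq}\delta$-closed} if, in the usual
game of building a descending sequence, the player who moves at even and limit
stages has a strategy for surviving through stage $\delta$. Inner models are
transitive class models of $\ZFC$, definable from set parameters.

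\begin{lemma}[Kunen \cite{Kun78}; see {\cite[lemma 2]{CGHS}}]\label{kunen}
For each inaccessible $\gamma$ there is a strategically ${<}\gamma$-closed poset
$\S_\gamma\of V_\gamma$, depending only on $V_\gamma$, which adds a
$\gamma$-Souslin tree $\dot T$ such that $\S_\gamma*\dot T$ is equivalent to
$\Add(\gamma,1)$.
\end{lemma}

Thus any Cohen subset of $\gamma$ provides a generic for $\S_\gamma$, which is
mutually generic with whatever the Cohen set was mutually generic with.

Our forcing depends on a class $W$ of inaccessible cardinals, which the reader
may take to be empty until section \ref{every}. Let $\kappa$ be Mahlo. The poset
$\F_\kappa$ consists of the partial functions $p$ from $\kappa$ to $\kappa$ of
size less than $\kappa$, defined only at inaccessible cardinals outside $W$, such
that
\begin{equation}\label{fast}
p''\gamma\of\gamma\quad\text{and}\quad|p\restrict\gamma|<\gamma
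\qquad\text{for all }\gamma\in\dom p\cup W.
\end{equation}
It is ordered by extension. For empty $W$ this is Woodin's fast function forcing,
as presented in \cite{Ham00}. Let $f$ be the generic function, with $f(\gamma)$
read as $0$ outside its domain. In $V[f]$, let $\P_\kappa$ be the Easton support
iteration of length $\kappa$ which acts at those $\gamma$ that are inaccessible
in the extension built so far, using
\[
\Add(\gamma,f(\gamma))\times\S_\gamma\ \text{ if }\gamma\notin W,
\qquad\qquad\Add(\gamma,\gamma^{++})\ \text{ if }\gamma\in W.
\]
Put $\B_\kappa=\F_\kappa*\dot\P_\kappa$. This poset depends only on $V_\kappa$
and $W\cap\kappa$, and it has a dense subset of size $\kappa$. The usual factor
arguments, as in \cite[section 1]{Ham00} and \cite{CGHS}, give the following.
\begin{enumerate}
\item[(F1)] Each sequence of ordinals of length less than $\kappa$ added by
$\B_\kappa$ lies in an extension by forcing of size less than $\kappa$. So
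$\kappa$ remains inaccessible, and
$\B_\kappa*(\Add(\kappa,\tau)\times\S_\kappa)$ is $\kappa^+$-c.c.\ for all
$\tau$.
\item[(F2)] No $\gamma<\kappa$ outside $W$ is weakly compact in the extension.
For if $\gamma$ is inaccessible there, then stage $\gamma$ adds a
$\gamma$-Souslin tree, and later stages add no subsets of $\gamma$.
\item[(F3)] Suppose that $\kappa\leq\tau<\kappa'$, where $\kappa'$ is Mahlo and
$W\cap[\kappa,\tau]=\emptyset$. Below the condition
$\{\langle\kappa,\tau\rangle\}$, the poset $\B_{\kappa'}$ is equivalent to
\[
\bigl(\F_\tail\times(\B_\kappa*(\Add(\kappa,\tau)\times\S_\kappa))\bigr)
*\dot\P_\tail.
\]
Here $\F_\tail$, the part of $\F_{\kappa'}$ above $\tau$, is
${\leq}|\tau|^+$-closed, and $\P_\tail$ is strategically
${\leq}|\tau|^+$-closed.
\end{enumerate}
In (F3), Easton's lemma shows that $\F_\tail$ adds no $\tau$-sequences of
ordinals over the other factor, and $\P_\tail$ is closed because stage $\kappa$
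leaves no inaccessible cardinals in $(\kappa,\tau]$. There is a similar
factorization at each member of $W$. We say that a generic $G'\of\B_{\kappa'}$
\emph{extends} $G\of\B_\kappa$ if its part below $\kappa$ is $G$. An embedding
$j:M\to N$ with critical point $\kappa$ lifts to $j:M[G]\to N[G']$ whenever
$G'\of j(\B_\kappa)$ is $N$-generic and extends $G$.

We isolate two familiar constructions. The second is Woodin's surgery argument.

\begin{lemma}\label{tail}
Let $N$ be an inner model of $M$, closed under $\delta$-sequences in $M$, where
$\delta$ is a cardinal of $M$. Suppose that
$\kappa\leq\delta\leq\tau<\kappa'\leq\lambda$, that $\kappa,\tau,\kappa'$ satisfy
the hypotheses of (F3) in $N$, and that $(\lambda^{\kappa'})^N$ has size at most
$\delta^+$ in $M$. If $G*(H\times T)$ is $M$-generic for
$\B_\kappa*(\Add(\kappa,\tau)\times\S_\kappa)$, then there is an $N$-generic
$G'*k\of(\B_{\kappa'}*\Add(\kappa',\lambda))^N$ such that $G'$ extends $G$ and
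$H\in N[G']$.
\end{lemma}

\begin{proof}
Factor $\B_{\kappa'}$ in $N$ by (F3). In $M$, the poset $\F_\tail$ is
${\leq}\delta$-closed and has at most $\delta^+$ dense subsets lying in $N$. So
$M$ contains an $N$-generic $f_\tail$. The model $N[f_\tail]\of M$ is still
closed under $\delta$-sequences in $M$, and $G*(H\times T)$ is generic over it.
By the chain condition, $N'=N[f_\tail][G][H\times T]$ is closed under
$\delta$-sequences in $M'=M[G][H\times T]$. In $N'$ the poset
$\P_\tail*\Add(\kappa',\lambda)$ is strategically ${\leq}\delta^+$-closed and
$(\kappa')^+$-c.c., and it has at most $(\lambda^{\kappa'})^N$ maximal
antichains. Working in $M'$, meet these in $\delta^+$ steps, following the
strategy. Every proper initial segment of the play belongs to $N'$, so the
construction does not halt.
\end{proof}

\begin{lemma}\label{surgery}
Let $j:M\to N$ be an elementary embedding of inner models with critical point
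$\kappa$. Suppose that $\tau$ is regular in $M$, that $\kappa<\tau<j(\kappa)$,
and that $j''\tau$ is cofinal in $j(\tau)$. Let $h_1,\ldots,h_n$ each be
$M$-generic for $\Add(\kappa,\tau)$, and suppose that $j\restrict\rho$ and
$h_m\restrict\rho$ are in $N$ for all $\rho<\tau$ and all $m$. Let
$k_1,\ldots,k_n$ be mutually $N$-generic for $j(\Add(\kappa,\tau))$, and obtain
$h_m'$ from $k_m$ by resetting
\[
h_m'(j(\zeta),\xi)=h_m(\zeta,\xi)\qquad(\zeta<\tau,\ \xi<\kappa).
\]
Then $h_1',\ldots,h_n'$ are mutually $N$-generic, and $j''h_m\of h_m'$.
\end{lemma}

\begin{proof}
By the chain condition, each maximal antichain in $N$ of the product uses only
the first $j(\rho)$ columns, for some $\rho<\tau$. On those columns we have
overwritten a generic by a single condition belonging to $N$, and this preserves
genericity. The last assertion holds because conditions have size less than
$\kappa$, so that $j$ acts on them pointwise.
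\end{proof}

\section{How to lift an iterated ultrapower}

Given a normal measure on $\kappa$ in a model $M$, write
$j_{\alpha\beta}:M_\alpha\to M_\beta$ for its iteration and
$\kappa_\alpha=j_{0\alpha}(\kappa)$ for the critical points. For a finite set $s$
of ordinals, $\kappa_s$ is the increasing tuple
$\langle\kappa_\alpha\mid\alpha\in s\rangle$. Recall from \cite{Kun70} that the
iterates are well-founded, and that each element of $M_\beta$ has the form
$j_{\alpha\beta}(F)(\kappa_s)$ with $F\in M_\alpha$ and $s\of[\alpha,\beta)$
finite.

The first lemma says that, from the viewpoint of its sets of size $\kappa$, a
long iterate looks like a finite support product.

\begin{lemma}\label{blocks}
Suppose that $M=V$ and $2^\kappa=\kappa^+$, and let $\mu\geq1$. There is a
partition of $\kappa_\mu$ into sets $D_s$ of size $\kappa^+$, indexed by the
finite sets $s\of[1,\mu)$, such that:
\begin{enumerate}
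\item every $\kappa$-sequence of elements of a single $D_s$ belongs to $M_\mu$;
\item every function $b:\kappa\to\kappa_\mu$ in $M_\mu$ takes values in only
finitely many of the $D_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_s=\{j_{1\mu}(F)(\kappa_s)\mid F\in M_1\}$. If $|s|=n$, then $Y_s$ is the
range of the canonical elementary embedding $\pi_s:M_{1+n}\to M_\mu$, which is
the identity below $\kappa_1$ and sends $\kappa_{1+n}$ to $\kappa_\mu$.

We need the standard fact that $Y_s\cap Y_t=Y_{s\cap t}$. Suppose that
$j_{1\mu}(F)(\kappa_s)=j_{1\mu}(F')(\kappa_t)$. Then $M_1$ has a measure one set
$E\of\kappa_1$ such that $F(z\restrict s)=F'(z\restrict t)$ for every increasing
$z:s\cup t\to E$. Let $E'$ be the measure one set of those elements of $E$ that
are limit points of $E$. If two increasing maps $y,y':s\to E'$ differ only at one
argument, which is not in $t$, then they have increasing extensions to maps from
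$s\cup t$ into $E$ which agree on $t$. Hence $F(y)=F(y')$. Any two increasing
maps from $s$ to $E'$ agreeing on $s\cap t$ can be connected to their pointwise
maximum by such changes, made from the top coordinate down. So on $E'$ the
function $F$ depends only on the coordinates in $s\cap t$, which proves the fact.

Each $\xi<\kappa_\mu$ therefore has a least $s$ with $\xi\in Y_s$, and we put
$\xi$ into that $D_s$. Then $|D_s|\leq|\kappa_{1+n}|=\kappa^+$. For the reverse
inequality, note that $Y_\emptyset\cap\kappa_\mu=\kappa_1$. It follows that if
$1\leq\alpha<\mu$ and $\kappa_\alpha\in Y_t$, then $\alpha\in t$, since otherwise
$\kappa_\alpha\in Y_t\cap Y_{\{\alpha\}}=Y_\emptyset$. Now let
$s=\{\alpha_1<\cdots<\alpha_n\}$ and $\zeta<\kappa_1$. The ordinal
$\kappa_{\alpha_n}+\cdots+\kappa_{\alpha_1}+\zeta$ is in $Y_s$, and each
$\kappa_{\alpha_m}$ is definable from it by Cantor normal form. So all these
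ordinals are in $D_s$, and $|D_s|=\kappa^+$.

Since $M_{1+n}$ is closed under $\kappa$-sequences, any $\kappa$-sequence from
$Y_s$ is the image under $\pi_s$ of its pointwise preimage. This gives (1). For
(2), if $b\in Y_s$, then $\ran b\of Y_s$, so $\ran b$ meets only those $D_t$ with
$t\of s$.
\end{proof}

For the rest of this section, $M$ is an inner model in which $\kappa$ carries a
fixed normal measure, $2^\kappa=\kappa^+$, and the parameter $W\cap\kappa$ is
bounded in $\kappa$. Let $G\of\B_\kappa$ be $M$-generic. A family
$\langle h_x\mid x\in I\rangle$ is \emph{independent over $M[G]$} if any finitely
many members with distinct indices are mutually $M[G]$-generic for
$\Add(\kappa,\kappa^+)^{M[G]}$. Nothing is required of the family as a whole. We
use the same term over the iterates of $M$. The next lemma advances such a family
along the iteration, at the price of one member.

\begin{lemma}\label{step}
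Suppose that $\langle h_x\mid x\in I\rangle$ is an infinite independent family
over $M[G]$ and that $a\in I$. Then there are a successor ordinal $\beta$, a lift
$j:M[G]\to M_\beta[G']$ of $j_{0\beta}$, and a family
\[
\langle h_{x,n}\mid x\in I\setminus\{a\},\ n<\omega\rangle,
\]
independent over $M_\beta[G']$, such that $j''h_x\of h_{x,n}$ for all $x$ and
$n$.
\end{lemma}

\begin{proof}
Let $\mu=|I|$, as computed in the universe, and put $\delta=\kappa_\mu$ and
$\beta=\mu+1$. Below, $\kappa^+$ means $(\kappa^+)^M$. Apply lemma \ref{blocks}
inside $M$, and choose there a sequence of bijections $d_s:\kappa^+\to D_s$.
Outside $M$, fix a bijection $s\mapsto x_s$ from the finite subsets of $[1,\mu)$
onto $I\setminus\{a\}$. Define $H:\delta\times\kappa\to2$ by
\[
H(d_s(\zeta),\xi)=h_{x_s}(\zeta,\xi).
\]
Use lemma \ref{kunen} to obtain an $M[G]$-generic $T\of\S_\kappa$ from the first
column of $h_a$.

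We claim that $H\times T$ is $M_\mu[G]$-generic for
$\Add(\kappa,\delta)\times\S_\kappa$. Let $A\in M_\mu[G]$ be a maximal antichain.
By the chain condition, there is an injection $b:\kappa\to\delta$ in $M_\mu$ such
that $A$ uses only columns in $\ran b$. Pulling back along $b$ turns $A$ into a
maximal antichain $\bar A$ of $\Add(\kappa,\kappa)\times\S_\kappa$, a poset which
is the same in $M_\mu[G]$ and in $M[G]$. Write $b(\iota)=d_{s_\iota}(\zeta_\iota)$.
The map $\iota\mapsto\langle s_\iota,\zeta_\iota\rangle$ is an injection
belonging to $M$, and by lemma \ref{blocks}(2) only finitely many sets $s_\iota$
occur. So the pullback of $H$ along $b$ is a selection, made in $M$, of distinct
columns from finitely many of the $h_x$ with $x\neq a$. By independence, its
product with $T$ is $M[G]$-generic and so meets $\bar A$. Hence $H\times T$ meets
$A$, as claimed.

Now $M_\beta$ is the ultrapower of $M_\mu$ by a normal measure on $\delta$, and
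$2^\delta=\delta^+$ in $M_\mu$. Also $j_{0\beta}(W\cap\kappa)=W\cap\kappa$. So
lemma \ref{tail} applies to $M_\beta\of M_\mu$, with $\tau=\delta$,
$\kappa'=\kappa_\beta$ and $\lambda=j_{0\beta}(\kappa^+)$. It gives an
$M_\beta$-generic $G'*k$ with $H\in M_\beta[G']$, and a lift
$j:M[G]\to M_\beta[G']$. The generic $k\of\Add(\kappa_\beta,\lambda)$ splits into
$\kappa_\beta$ mutually generic copies of itself. As $\mu\leq\kappa_\beta$, we
may assign distinct copies $k_{x,n}$ to the pairs in
$(I\setminus\{a\})\times\omega$.

It remains to check the hypotheses of lemma \ref{surgery}, with $\tau=\kappa^+$.
The embedding $j$ is continuous at $\kappa^+$, since any function in $M$ from
$[\kappa]^n$ to $\kappa^+$ is bounded. Fix $\rho<\kappa^+$. Then
$j\restrict\rho\in M_\beta$, since it can be computed from $e$ and $j(e)$ for a
surjection $e:\kappa\to\rho$ in $M$, and $e\in M_\beta$. By lemma
\ref{blocks}(1), $d_s\restrict\rho$ lies in $M_\mu$, and hence in $M_\beta$. From
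this sequence and $H$ we recover $h_{x_s}\restrict\rho$ in $M_\beta[G']$. We may
therefore let $h_{x,n}$ be the result of performing surgery on $k_{x,n}$ with
$h_x$.
\end{proof}

The generic $h_a$ cannot be carried any further, since it contains a branch
through the Souslin tree $T$. An incoherent list lets us discard one generic at
every step without running out at the limits.

\begin{theorem}\label{lift}
Suppose that $h$ belongs to a countably infinite independent family over $M[G]$.
If $\eta<\sigma$, as computed in the universe, then there is a successor ordinal
$\beta$ such that $\kappa_\beta>\eta$ and $j_{0\beta}$ lifts to an elementary
embedding $j:M[G][h]\to M_\beta[G'][h']$.
\end{theorem}

\begin{proof}
By lemma \ref{lists} there is an incoherent list
$\langle a_i\mid0<i<\eta+2\rangle$, and we may assume that all its values are
odd. For $1\leq i\leq\eta+2$, let
\[
I_i=\{x:i\to\omega\mid x\restrict k\neq a_k\text{ whenever }0<k<i\}.
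\]
Then $I_i$ is infinite, as it contains every function with only even values. For
$i<\eta+2$, incoherence says that $a_i\in I_i$, and $I_{i+1}$ consists of the
one-step extensions of the members of $I_i\setminus\{a_i\}$.

We construct a continuous increasing sequence of ordinals $\alpha_i$, together
with $M_{\alpha_i}$-generics $G_i\of j_{0\alpha_i}(\B_\kappa)$ and families
$\langle h_x\mid x\in I_i\rangle$ independent over $M_{\alpha_i}[G_i]$. We
maintain that, for $k<i$, the map $j_{\alpha_k\alpha_i}$ lifts to an embedding of
$M_{\alpha_k}[G_k]$ into $M_{\alpha_i}[G_i]$ which sends $h_{x\restrict k}$
pointwise into $h_x$, for every $x\in I_i$. These lifts automatically commute.

Begin with $\alpha_1=0$, $G_1=G$ and the given family, indexed by $I_1$ so that
$h=h_{\langle0\rangle}$. To pass from $i$ to $i+1$, apply lemma \ref{step} to
$M_{\alpha_i}[G_i]$ with $a=a_i$.

If $i$ is a limit, then $M_{\alpha_i}$ is the direct limit of the earlier
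$M_{\alpha_k}$. Let $G_i$ be the filter generated by the pointwise images of the
$G_k$. Every dense set in $M_{\alpha_i}$ is the image of a dense set from an
earlier stage, so $G_i$ is generic. The maps $j_{\alpha_k\alpha_i}$ thus lift,
and $M_{\alpha_i}[G_i]$ is the direct limit of the $M_{\alpha_k}[G_k]$. For
$x\in I_i$, let $h_x$ be generated by the pointwise images of the
$h_{x\restrict k}$. To verify independence, take distinct
$x_1,\ldots,x_n\in I_i$ and a dense subset $D\in M_{\alpha_i}[G_i]$ of the
$n$-fold product of the Cohen forcing. Choose $k<i$ so large that the
$x_m\restrict k$ are distinct and $D$ is the image of some
$\bar D\in M_{\alpha_k}[G_k]$. The product of the $h_{x_m\restrict k}$ meets
$\bar D$, and so the product of the $h_{x_m}$ meets $D$.

Finally, let $\beta=\alpha_{\eta+2}$, a successor ordinal. Since the
$\kappa_{\alpha_i}$ increase strictly, $\kappa_\beta>\eta$. Take $G'=G_{\eta+2}$
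and $h'=h_x$, where $x\in I_{\eta+2}$ is constantly zero. The lifted embedding
maps $h$ into $h'$, and so it lifts to $M[G][h]$.
\end{proof}

\section{The least weakly compact cardinal can be weakly measurable and
unfoldable up to the least subtle cardinal}

Following \cite{Sch11}, an inaccessible cardinal $\kappa$ is \emph{weakly
measurable} if every transitive set of size $\kappa^+$ containing $\kappa$ has an
elementary embedding with critical point $\kappa$ into a transitive set. We shall
witness this property and unfoldability by the same embeddings. To avoid
assumptions on cardinal arithmetic, we first pass to a suitable inner model.

\begin{lemma}\label{inner}
Suppose that $\kappa$ is $\theta$-supercompact, where
$\kappa\leq\theta=\theta^{<\kappa}$, and that $\nu>\theta^+$. Let $G*g$ be
$V$-generic for $\B_\kappa*\Add(\kappa,\nu)$, and let $X\in V[G][g]$ have
hereditary size at most $\theta^+$. Then, after permuting the columns of $g$ by a
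permutation in $V$, there is an inner model $M\of V$ such that:
\begin{enumerate}
\item $M$ contains $V_\kappa$, $W\cap\kappa$, $[\theta^+]^{<\kappa}$ and any one
prescribed subset of $\kappa$ in $V$, and it computes $\theta^+$ correctly;
\item in $M$, the cardinal $\kappa$ is $\theta$-supercompact and
$2^\theta=\theta^+$;
\item $X\in M[G][g\restrict\theta^+]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain condition, we may permute columns so that $X$ has a
$\B_\kappa*\Add(\kappa,\theta^+)$-name of hereditary size at most $\theta^+$. Let
$B\of\theta^+$ code this name, the sets listed in (1), and surjections from
$\theta$ onto the nonzero ordinals below $\theta^+$. Let $U$ be a normal fine
measure on $P_\kappa\theta$, and put $M=L[B,U]$. Then $U\cap M$ is such a measure
in $M$. By (F1) the forcing is computed correctly over $M$, so (3) holds.

For $2^\theta=\theta^+$ we use Silver's condensation argument inside $M$. Given
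$z\of\theta$, take an elementary substructure $Y$ of size $\theta$ of a large
level of $L[B,U]$, such that $z,P_\kappa\theta\in Y$,
$\theta\cup P_\kappa\theta\of Y$, and $\rho=Y\cap\theta^+$ is an ordinal. The
transitive collapse fixes $z$ and all subsets of $P_\kappa\theta$ in $Y$. It
therefore maps $Y$ onto $L_\xi[B\cap\rho,U]$ for some $\xi<\theta^+$. There are
only $\theta^+$ such structures, each of size at most $\theta$.
\end{proof}

By (F1) and clause (1), $M[G]$ contains every sequence from $\theta^+$ of length
less than $\kappa$ that lies in $V[G][g]$. In particular,
$\Add(\kappa,\theta^+)$ is the same in $M[G]$ and in $V[G]$. The case
$\theta=\kappa$ of the lemma is that of a measurable cardinal.

\begin{theorem}\label{local}
Suppose that $\kappa$ is measurable, that $W\cap\kappa$ is bounded in $\kappa$,
and that $\nu\geq\kappa^{++}$. Let $G*g$ be $V$-generic for
$\B_\kappa*\Add(\kappa,\nu)$, and let $V^*$ be $V[G][g]$ or any further extension
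satisfying $\ZFC$ with the same subsets of $\kappa^+$. Then the following holds
in $V^*$. For every $\eta<\sigma$ and every transitive set $X$ of size at most
$\kappa^+$ with $\kappa\in X$, there is an elementary embedding $j:X\to Y$ into a
transitive set, with critical point $\kappa$ and $j(\kappa)>\eta$.
\end{theorem}

\begin{proof}
The set $X$ belongs to $V[G][g]$. Apply lemma \ref{inner} with $\theta=\kappa$ to
obtain $M$ with $X\in M[G][h]$, where $h=g\restrict\kappa^+$. The first $\omega$
consecutive blocks of $\kappa^+$ columns of $g$ form an independent family over
$M[G]$ which includes $h$. Theorem \ref{lift}, applied in $V^*$, gives an
elementary embedding $j$ of $M[G][h]$ into an inner model, with critical point
$\kappa$ and $j(\kappa)>\eta$. Its restriction $j\restrict X:X\to j(X)$ is as
required.
\end{proof}

Take $W$ to be empty. Then $\kappa$ is weakly measurable in $V[G][g]$ by theorem
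\ref{local}, and it is the least weakly compact cardinal there by (F2). No
cardinal from $\kappa$ upward is collapsed, by (F1). Theorems \ref{barrier} and
\ref{local} show that $\kappa$ is $\eta$-unfoldable exactly for $\eta<\sigma$. No
cardinal $\leq\nu$ is subtle in $V[G][g]$, since $2^\kappa\geq\nu$, and small
forcing neither creates nor destroys subtle cardinals. So the least subtle
cardinal of $V[G][g]$ is the least subtle cardinal of $V$ above $\nu$. This
proves clauses (1) and (2) of the main theorem.

\begin{corollary}\label{full}
Every measurable cardinal becomes, in some forcing extension, the least weakly
compact cardinal, unfoldable and weakly measurable. Consequently, the following
are equiconsistent over $\ZFC$:
\begin{enumerate}
\item there is a measurable cardinal;
\item the least weakly compact cardinal is unfoldable and weakly measurable.
\end{enumerate}
\end{corollary}

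\begin{proof}
Force over $V[G][g]$ with the Easton support class iteration of $\S_\gamma$ at
the inaccessible cardinals $\gamma>\nu$. This preserves $\ZFC$, adds no subsets
of $\nu$, and leaves no weakly compact cardinal above $\kappa$. So the resulting
model $V^*$ has no subtle cardinal, and theorem \ref{local} applies there with
$\sigma=\infty$. Conversely, a weakly measurable cardinal gives an inner model
with a measurable cardinal \cite{Sch11}.
\end{proof}

\section{The least weakly compact cardinal can also be nearly
$\theta$-supercompact}

Let $\kappa\leq\theta=\theta^{<\kappa}$. The cardinal $\kappa$ is \emph{nearly
$\theta$-supercompact} if each $A\of\theta$ belongs to a ${<}\kappa$-closed
transitive model $M$ of $\ZFC^-$ with $\kappa,\theta\in M$, which has an
elementary embedding $j:M\to N$ into a transitive set with critical point
$\kappa$, $j(\kappa)>\theta$ and $j''\theta\in N$. For
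$\lambda\in\{\theta,\theta^+\}$, say that $\kappa$ is \emph{$\lambda$-nearly
$\theta$-supercompact} if, for every family $\mathcal A$ of $\lambda$ subsets of
$P_\kappa\theta$ and every family $\mathcal F$ of $\lambda$ functions from
$P_\kappa\theta$ to $\theta$, there is a $\kappa$-complete fine filter on
$P_\kappa\theta$ which measures the sets in $\mathcal A$ and is normal for the
functions in $\mathcal F$. Schanker \cite{Sch13} showed that the case
$\lambda=\theta$ is equivalent to near $\theta$-supercompactness.

The next theorem is clause (3) of the main theorem. Its proof adapts the
arguments of \cite[theorems 7 and 8]{CGHS}, and we include it in order to check
that they apply to our forcing with no hypothesis on cardinal arithmetic.

\begin{theorem}\label{nearly}
Suppose that $\kappa\leq\theta=\theta^{<\kappa}$, that $W$ is empty, and that
$G*g$ is $V$-generic for $\B_\kappa*\Add(\kappa,\nu)$.
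\begin{enumerate}
\item If $\kappa$ is nearly $\theta$-supercompact and $\nu>\theta$, then $\kappa$
is nearly $\theta$-supercompact in $V[G][g]$.
\item If $\kappa$ is $\theta$-supercompact and $\nu>\theta^+$, then $\kappa$ is
$\theta^+$-nearly $\theta$-supercompact in $V[G][g]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F1), $\theta^{<\kappa}=\theta$ in $V[G][g]$. Let $\lambda=\theta$ in case (1)
and $\lambda=\theta^+$ in case (2), and fix $\mathcal A$ and $\mathcal F$ of size
$\lambda$. We may assume that $\mathcal A=\{X_\xi\mid\xi<\lambda\}$ is closed
under complements and contains the sets $\{x\mid\alpha\in x\}$ and all fibers of
the functions in $\mathcal F$. Suppose that $j:M[G][h]\to N[G'][h']$ has critical
point $\kappa$, that $j(\kappa)>\theta$ and $j''\theta\in N$, and that the domain
of $j$ contains this enumeration, the members of $\mathcal F$, and all sequences
from $\lambda$ of length less than $\kappa$ in $V[G][g]$. Let
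\[
Z=\{\xi<\lambda\mid j''\theta\in j(X_\xi)\}.
\]
If $Z\in V[G][g]$, then the sets $X_\xi$ with $\xi\in Z$ generate there a
$\kappa$-complete filter of the required kind, by the usual verification. So it
suffices to produce such a $j$ with $Z\in V[G][g]$.

For (2), take $M$ from lemma \ref{inner}, with the given objects in $M[G][h]$,
where $h=g\restrict\theta^+$. Let $j:M\to N$ be the ultrapower by a normal fine
measure on $P_\kappa\theta$ in $M$. Obtain $T\of\S_\kappa$ from a column of $g$
not used by $h$. In $M$ we have $|j((\theta^+)^\kappa)|=\theta^+$. So lemma
\ref{tail} applies with $\delta=\theta$, $\tau=\theta^+$ and $H=h$, and it gives
an $N$-generic $G'*k\of j(\B_\kappa*\Add(\kappa,\theta^+))$ with $h\in N[G']$.
Since $j$ is continuous at $\theta^+$ and $N$ is closed under $\theta$-sequences
in $M$, lemma \ref{surgery} turns $k$ into a generic $h'\supseteq j''h$. The
whole construction takes place in $V[G][g]$, so $Z\in V[G][g]$.

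For (1), permute columns so that the given objects have
$\B_\kappa*\Add(\kappa,\theta)$-names of hereditary size $\theta$, and let
$h=g\restrict\theta$. Take a near $\theta$-supercompactness embedding $j:M\to N$
in $V$ such that $M$ contains these names, $V_\kappa$ and $[\theta]^{<\kappa}$.
Since $j''\theta\in N$, the last two sets are also in $N$. Obtain $T$ from an
unused column of $g$, and factor $j(\B_\kappa)$ by (F3) with $\tau=\theta$. Now
force over $V[G][g]$ with $\F_\tail$ and then with $\P_\tail$. Together with
$G*(h\times T)$, this gives an $N$-generic $G'$ extending $G$. The function
$\bigcup j''h$ is definable from $h$ and $j''\theta$, so it is a condition in
$j(\Add(\kappa,\theta))$. Force below it to obtain $h'$, and lift $j$ to
$M[G][h]$. The set $Z$ lies in $N[G'][h']$, since it is definable from
$j''\theta$ and $j(\langle X_\xi\mid\xi<\theta\rangle)$. By (F3), and the closure
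of $j(\Add(\kappa,\theta))$, every subset of $\theta$ in $N[G'][h']$ is already
in $N[G][h\times T]\of V[G][g]$.
\end{proof}

The class forcing of corollary \ref{full} adds no subsets of $\nu$, so it
preserves these conclusions. This completes the proof of the main theorem.

If $2^\kappa\leq\theta$, then a nearly $\theta$-supercompact cardinal $\kappa$ is
measurable. This has two consequences. First, when $\nu^\kappa=\nu$, the range
$\theta<\nu$ in the main theorem cannot be enlarged, since $2^\kappa=\nu$ in the
extension. Second, when $2^\kappa\leq\theta$ in the ground model, near
$\theta$-supercompactness alone suffices to make $\kappa$ the least weakly
compact cardinal, unfoldable and nearly $\theta$-supercompact. Our proof does not
cover a nearly $\theta$-supercompact cardinal that fails to be measurable, and we
leave that case open.

\begin{question}
If $\kappa$ is nearly $\kappa^+$-supercompact but not measurable, must there be a
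forcing extension in which $\kappa$ is nearly $\kappa^+$-supercompact and
unfoldable?
\end{question}

\section{Making every weakly compact cardinal unfoldable and weakly
measurable}\label{every}

We turn to the global result. Two further difficulties arise: all subtle
cardinals must be destroyed, even if $W$ is stationary in some of them, and
theorem \ref{local} says nothing about limit points of $W$.

\begin{theorem}
If $W$ is any class of measurable cardinals, then there is a class forcing
extension in which the weakly compact cardinals, the unfoldable cardinals and the
weakly measurable cardinals are each exactly the members of $W$.
\end{theorem}

\begin{proof}
We begin with a preparation. First force the GCH by the canonical iteration,
which preserves all measurable cardinals. Then perform the Easton support
iteration which adds, at each inaccessible $\gamma$, a club
$C_\gamma\of\gamma\setminus W$ by closed initial segments. For $\xi<\gamma$, the
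conditions at stage $\gamma$ with maximum above $\xi$ form a dense
${\leq}\xi$-closed set, since members of $W$ are regular. Given $\kappa\in W$,
let $j$ be the ultrapower by a normal measure concentrating on nonmeasurable
cardinals, so that $\kappa\notin j(W)$. Stage $\kappa$ of the image iteration is
the same as stage $\kappa$ of the original one, and $C_\kappa\cup\{\kappa\}$ is a
master condition for stage $j(\kappa)$. The remaining generics are obtained by
diagonalizing against $\kappa^+$ dense sets. Thus $\kappa$ stays measurable, with
$2^\kappa=\kappa^+$, and the stages beyond $\kappa$ do not affect this. We may
therefore assume in $V$ that $2^\kappa=\kappa^+$ for all $\kappa\in W$, and that
$W\cap\gamma$ is nonstationary in every inaccessible $\gamma$.

Now add a global fast function $f$. The conditions are the set functions $p$ into
the ordinals, defined only at inaccessible cardinals below $\sup W$ and outside
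$W$, which satisfy (\ref{fast}). Follow this with the Easton support iteration
through all the ordinals, with stages defined as for $\P_\kappa$. The usual
factor arguments show that the resulting model $V^*$ satisfies $\ZFC$. They also
show that, for $\kappa\in W$, it has the same subsets of $\kappa^+$ as $V[G][g]$,
where $G*g\of\B_\kappa*\Add(\kappa,\kappa^{++})$ is the part of the generic up to
and including stage $\kappa$. As in (F2), every weakly compact cardinal of $V^*$
is in $W$. Since $W$ is nonstationary in every inaccessible cardinal, $V^*$ has
no subtle cardinals.

It remains to show that each $\kappa\in W$ is weakly measurable and unfoldable in
$V^*$. If $W\cap\kappa$ is bounded in $\kappa$, this is theorem \ref{local}.
Suppose that it is unbounded. When using lemma \ref{inner}, put a club subset of
$\kappa$ avoiding $W$ into $M$. Then the normal ultrapower $j:M\to N$ has
$\kappa\notin j(W\cap\kappa)$, so that (F3) is available in $N$ with
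$\tau=\kappa^+$. The construction in theorem \ref{nearly}(2), with
$\theta=\kappa$, therefore lifts $j$ to $M[G][g\restrict\kappa^+]$. This shows
that $\kappa$ is weakly measurable.

For unfoldability, fix an ordinal $\eta$ and a transitive $X$ of size $\kappa$
with $\kappa\in X$. Choose $M$ and $j:M\to N$ as above, with the columns of $g$
permuted so that $X\in M[G][g\restrict\kappa]$. Let $\gamma<j(\kappa)$ be the
least member of $j(W\cap\kappa)$ above $\kappa$. In $N$, the cardinal $\gamma$ is
measurable, $2^\gamma=\gamma^+$, and $j(W\cap\kappa)\cap\gamma$ is bounded in
$\gamma$. Let $i_{\alpha\beta}:N_\alpha\to N_\beta$ be the iteration of $N$ by a
normal measure on $\gamma$. We shall lift the composition of $j$ with a long
segment of this iteration.

Apply lemma \ref{tail} to $N\of M$, with $\delta=\kappa$, $\tau=\kappa^+$,
$\kappa'=\gamma$ and $\lambda=(\gamma^+)^N$, using $H=g\restrict\kappa^+$ and a
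tree from a further column of $g$. We obtain an $N$-generic
$G_\gamma\of\B_\gamma$ extending $G$, with $g\restrict\kappa\in N[G_\gamma]$. We
also obtain a generic for $\Add(\gamma,\gamma^+)^{N[G_\gamma]}$, which splits
into an infinite independent family. Since $\sigma=\infty$ in $V^*$, theorem
\ref{lift} gives an ordinal $\beta$ and a lift
\[
i:N[G_\gamma]\to N_{\beta+1}[G^*]
\]
of $i_{0,\beta+1}$ with $i(\gamma)>\eta$.

We still need a generic for the forcing from stage $i(\gamma)$ onward. In $N$,
factor $j(\B_\kappa*\Add(\kappa,\kappa))$ at $\gamma$ as
$(\F^+\times\B_\gamma)*\dot\R$. Here $\F^+$ is the ${\leq}\gamma$-closed part of
the fast function forcing above $\gamma$, and $\dot\R$ is forced to be
strategically ${<}\gamma$-closed. Let $\T\in N$ be $\F^+$ followed by the
termspace forcing for $\dot\R$ over $\B_\gamma$, whose conditions are the
$\B_\gamma$-names for elements of $\dot\R$, under the forced order
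\cite[section 22]{Cum10}. In $N$, this poset is strategically
${<}\gamma$-closed and has a dense subset of size $j(\kappa)$. Since $N_1$ is
closed under $\gamma$-sequences in $N$, the poset $\T_1=i_{01}(\T)$ is
strategically ${\leq}\gamma$-closed in $N$. It too has a dense subset of size
$j(\kappa)$ there. As $N$ is closed under $\kappa$-sequences in $M$ and
$|j(2^\kappa)|^M=\kappa^+$, diagonalization in $M$ gives an $N$-generic
$t\of\T_1$.

Each dense open subset of $i_{0\beta}(\T_1)$ in $N_\beta$ is a value of
$i_{0\beta}(F)$, for some function $F\in N$ from some $[\gamma]^n$ to the dense
open subsets of $\T_1$. By distributivity, $t$ meets $\bigcap\ran F$. So
$i_{0\beta}''t$ generates an $N_\beta$-generic filter for
\[
i_{0\beta}(\T_1)=i_{\beta,\beta+1}(i_{0\beta}(\T))=i(\T).
\]
This filter is also generic over $N_{\beta+1}\of N_\beta$. Write it as
$f^+*t'$. The filter $G^*$ remains generic over $N_{\beta+1}[f^+]$, because $f^+$
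adds no subsets of $i(\gamma)$. Evaluating the names in $t'$ by $G^*$ produces an
$N_{\beta+1}[f^+][G^*]$-generic for $i(\dot\R)$. Indeed, for any name for a dense
set, the terms forced to lie in it are dense in the termspace forcing, so no
mutual genericity of $t'$ and $G^*$ is needed.

Altogether we have an $N_{\beta+1}$-generic $G'*k$ for
$ij(\B_\kappa*\Add(\kappa,\kappa))$, and $G'$ extends $G$. The function
$g\restrict\kappa=i(g\restrict\kappa)$ belongs to $N_{\beta+1}[G^*]$, so it is a
condition in the last factor, and we may overwrite $k$ with it. The composition
$ij$ then lifts to $M[G][g\restrict\kappa]$. It has critical point $\kappa$ and
sends $\kappa$ above $i(\gamma)>\eta$. Its restriction to $X$ is the required
unfoldability embedding.
\end{proof}

\end{document}
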